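\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}_c}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\dens}{\bar\delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\title[The independence ratio of the plane]{The worst independence ratio of planar unit-distance graphs is $m_1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

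\begin{document}
\begin{abstract}
Let $f(n)$ be the least independence number of a unit-distance graph on $n$ points of the plane, and let $m_1$ be the supremum of the upper densities of measurable planar sets avoiding distance $1$. Li and Su proved that $f(n)/n\to m_1$, using the Haar rigidity theorem of the OpenAI preprint \emph{The Euclidean plane is not five-colorable}. We give a short self-contained proof that needs neither this theorem nor any spectral or ergodic theory. The main step shows that every radial positive definite function on the plane, measurable or not, is continuous away from the origin. It follows from Pythagoras' theorem, van der Corput differencing, and the fact that $\cos n\theta$ is a polynomial in $\cos\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Call a subset of $\R^2$ \emph{independent} if no two of its points are at distance $1$. For finite $P\subset\R^2$ let $\alpha(P)$ be the largest size of an independent subset of $P$. A problem of Erd\H{o}s~\cite{Er87} concerns the growth of
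\[
  f(n)=\min\{\alpha(P):P\subset\R^2,\ |P|=n\}.
\]
The upper bound $(\frac14+o(1))n$ is due to Matolcsi, Ruzsa, Varga and Zs\'amboki~\cite{MRVZ}, and D\'ucz and Varga~\cite{DV} showed that the constant $\frac14$ can be lowered.

Lower bounds come from measurable sets. If $m_1$ is the supremum of the upper densities of measurable independent sets, an averaging argument of Larman and Rogers~\cite{LR} gives $f(n)\ge m_1n$. D\'ucz and Varga conjectured that this is asymptotically sharp, and Li and Su~\cite{LS} proved it. This note gives a simpler proof of their theorem.

\begin{theorem}[Li--Su]\label{thm:main}
We have $f(n)\ge m_1n$ for all $n\ge1$, and $f(n)/n\to m_1$ as $n\to\infty$.
\end{theorem}

As noted in~\cite{LS}, the bounds $0.22936\le m_1\le0.2470$ of~\cite{Croft,ACMVZ} then carry over to $f$.

\begin{corollary}\label{cor:num}
$0.22936\le\lim_{n\to\infty} f(n)/n\le0.2470$.
\end{corollary}

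Put
\[
  \alpha^*=\inf_{n\ge1}\frac{f(n)}n .
\]
We keep the three steps of~\cite{LS}: $f(n)/n\to\alpha^*$ (Section~\ref{sec:conv}), $\alpha^*\ge m_1$ (Section~\ref{sec:LR}), and $m_1\ge\alpha^*$ (Section~\ref{sec:transfer}). The first two are routine. For the third, Li and Su invoke the Haar rigidity theorem~\cite[Thm.~2.3]{OAI}: a probability measure on the characters of the discrete group $\overline\Q$ that is invariant under algebraic rotations, and gives no mass to the Euclidean-continuous characters, is Haar measure. The difficulty of their proof lies in this input, which is established by an ergodic-theoretic argument involving transfinite induction (see~\cite[\S8.3.4]{Xie}).

We replace it by Theorem~\ref{thm:cont}, which says that radial positive definite functions on the plane are continuous off the origin. For measurable functions this is a theorem of Crum~\cite{Crum}, but the function we meet is not known in advance to be measurable. The complete proof of Theorem~\ref{thm:cont}, in Sections~\ref{sec:proj} and~\ref{sec:circle}, is the new part of this note. Once continuity is available, it is enough to sample independent sets on finite grids. So the continuous factor, the spectral measures and the jointly measurable random field of~\cite{LS} are not needed either. Only textbook results are quoted in the proof.

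Related equalities between finite and measurable parameters are known in other spaces. Davies~\cite{Davies} treats independence ratios and chromatic numbers of $\R^d$ for $d\ge4$ by arithmetic methods. Koshelev, Kupavskii and Voronov~\cite{KKV} treat colourings of $\R^3$, again using Haar rigidity. Voronov~\cite{Voronov} treats colourings of the hyperbolic plane directly, using the dilations that its isometry group contains.

\section{Densities}\label{sec:dens}

We write $|\cdot|$ for Lebesgue measure as well as for cardinality and modulus. Let $W_r$ be either the disc $B(0,r)$ or the square $[-r,r]^2$, and let $r$ tend to infinity through either the reals or the integers. The upper density of a measurable set $A$ is
\[
  \dens(A)=\limsup_{r\to\infty}\frac{|A\cap W_r|}{|W_r|}.
\]

\begin{remark}\label{rem:conventions}
We use only two properties, both shared by the four conventions. First, $|W_r\triangle(W_r+p)|=o(|W_r|)$ for each fixed $p$. Second, a measurable set $A$ invariant under the lattice $\ell\Z^2$ has $\dens(A)=|A\cap[0,\ell)^2|/\ell^2$. Hence Theorem~\ref{thm:main} holds whichever convention is used to define $m_1$.
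\end{remark}

\section{Convergence of $f(n)/n$}\label{sec:conv}

\begin{proposition}\label{prop:conv}
The ratios $f(n)/n$ converge to their infimum $\alpha^*$.
\end{proposition}

\begin{proof}
Placing extremal sets of sizes $m$ and $n$ far apart shows that $f(m+n)\le f(m)+f(n)$. Apply Fekete's lemma on subadditive sequences.
\end{proof}

\section{The bound $\alpha^*\ge m_1$}\label{sec:LR}

\begin{proposition}[Larman--Rogers~\cite{LR}]\label{prop:LR}
If $A$ is measurable and independent and $P$ is finite, then $\alpha(P)\ge\dens(A)|P|$. Consequently $\alpha^*\ge m_1$.
\end{proposition}

\begin{proof}
For every $x$ the set $P\cap(A-x)$ is independent, so $\sum_{p\in P}\one_A(x+p)\le\alpha(P)$. Integration over $x\in W_r$ gives
\[
  \alpha(P)|W_r|\ge\sum_{p\in P}|A\cap(W_r+p)|=|P|\,|A\cap W_r|+o(|W_r|).
\]
Divide by $|W_r|$ and take the upper limit.
\end{proof}

\section{The bound $m_1\ge\alpha^*$}\label{sec:transfer}

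\subsection{Setting}
From now on the plane is $\C$. Hilbert spaces and polynomials are real. A function $\phi:[0,\infty)\to\R$ is \emph{positive definite on the plane} if the matrix $(\phi(|z-w|))_{z,w\in S}$ is positive semidefinite for every finite $S\subset\C$. Equivalently, there are vectors $e_z$ ($z\in\C$) in a Hilbert space with
\begin{equation}\label{eq:gram}
  \langle e_z,e_w\rangle=\phi(|z-w|).
\end{equation}
In particular $\|e_z\|^2=\phi(0)$ and $|\phi|\le\phi(0)$.

\begin{theorem}\label{thm:cont}
Every function that is positive definite on the plane is continuous on $(0,\infty)$.
\end{theorem}

To average functions that may be nonmeasurable we use Banach's invariant integral~\cite{Banach}. The group $\R/\Z$ is abelian, hence amenable as a discrete group. Thus there is a positive translation-invariant linear functional $M$ on all bounded real functions on $\R/\Z$, with $M(1)=1$. For bounded $g:\R\to\R$ of bounded support put
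\[
  \Lambda(g)=M\Big(\sum_{k\in\Z}g(\,\cdot+k)\Big).
\]
Then $\Lambda$ is positive, linear and translation invariant, and $\Lambda(\one_{[0,1)})=1$. It follows that $\Lambda(\one_I)=|I|$ for every bounded interval $I$: use additivity for half-open intervals of rational length, and monotonicity for the others.

Below, $I$ is always a compact interval of positive length, and $\Av_I g=\Lambda(g\one_I)/|I|$. The averaging variable is always called $t$. If $g$ is bounded with values in a Hilbert space, the Riesz representation theorem defines a vector $\Av_Ig$ by $\langle\Av_Ig,v\rangle=\Av_I\langle g(t),v\rangle$. This average is linear and commutes with bounded operators. It satisfies
\begin{align}
  \|\Av_Ig\|^2&\le\Av_I\|g(t)\|^2,\label{eq:jensen}\\
  \|\Av_Ig(t+h)-\Av_Ig(t)\|&\le\frac{2|h|}{|I|}\,\sup_{\R}\|g\|.\label{eq:shift}
\end{align}
For~\eqref{eq:jensen}, expand $\Av_I\|g(t)-\Av_Ig\|^2\ge0$. For~\eqref{eq:shift}, use invariance and $\Lambda(\one_{I\triangle(I+h)})\le2|h|$. We never use countable additivity or Fubini's theorem for $\Lambda$.

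\subsection{An invariant pair correlation}
The next lemma is a two-point version of~\cite[Lemma~5.3]{LS}. As there, translations are dealt with before rotations.

\begin{lemma}\label{lem:inv}
There is a function $\phi:[0,\infty)\to[0,1]$ with $\phi(0)\ge\alpha^*$ such that every finite $S\subset\C$ has a random independent subset $J$ with
\[
  \P(x\in J,\ y\in J)=\phi(|x-y|)\qquad(x,y\in S).
\]
This function is positive definite on the plane, and $\phi(1)=0$.
\end{lemma}

\begin{proof}
For finite $S$ let $\Pi_S$ be the convex hull of the finitely many matrices $(\one_J(x)\one_J(y))_{x,y\in S}$ with $J\subset S$ independent. Let $\Kk$ be the set of kernels $k\in[0,1]^{\C\times\C}$ such that $k(0,0)\ge\alpha^*$ and $k|_{S\times S}\in\Pi_S$ for every finite $S$. It is convex, and compact in the product topology.

Let $Z\subset\C$ be finite and let $\eps>0$. The additive group generated by $Z$ is isomorphic to some $\Z^d$, and a large box $F$ in it satisfies $|F\triangle(F+z)|\le\eps|F|$ for all $z\in Z$. Take an independent $J\subset F$ with $|J|\ge\alpha^*|F|$ and set
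\[
  k(x,y)=\frac1{|F|}\sum_{w\in F}\one_{J-w}(x)\one_{J-w}(y).
\]
Each $J-w$ is independent and $k(0,0)=|J|/|F|$, so $k\in\Kk$. Moreover
\[
  |k(x+z,y+z)-k(x,y)|\le\eps\qquad(x,y\in\C,\ z\in Z).
\]
As $Z$ and $\eps$ vary, these inequalities define closed subsets of $\Kk$ with the finite intersection property. So the translation-invariant members of $\Kk$ form a nonempty compact convex set.

The rotations $k(x,y)\mapsto k(ux,uy)$, $|u|=1$, are commuting continuous affine maps of this set to itself. By the Markov--Kakutani theorem they have a common fixed point. Being invariant under translations and rotations, it has the form $k(x,y)=\phi(|x-y|)$. The coefficients of a convex combination representing $k|_{S\times S}$ give the law of the required random subset of $S$. Finally, every matrix in $\Pi_S$ is positive semidefinite and vanishes on pairs at distance $1$.
\end{proof}

\subsection{Projection onto the continuous vectors}\label{sec:proj}
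Let $(U_x)_{x\in\R}$ be orthogonal operators on a Hilbert space $\Hs$ with $U_{x+y}=U_xU_y$. No regularity in $x$ is assumed. The \emph{continuous vectors} form the closed invariant subspace
\[
  \Hc=\{v\in\Hs:\|U_xv-v\|\to0\text{ as }x\to0\}.
\]

\begin{lemma}\label{lem:vdc}
If $w\perp\Hc$, then $\Av_IU_{p(t)}w=0$ for every $I$ and every nonconstant polynomial $p$.
\end{lemma}

\begin{proof}
Write $g(t)=U_{p(t)}w$ and $y=\Av_Ig$. We induct on $d=\deg p$.

If $p(t)=at+b$ with $a\ne0$, then $U_{ah}y=\Av_Ig(t+h)$, so $y\in\Hc$ by~\eqref{eq:shift}. Every $g(t)$ is orthogonal to $\Hc$, and therefore $\|y\|^2=\Av_I\langle g(t),y\rangle=0$.

Let $d\ge2$ and $h>0$. For integers $j\ne l$ the polynomial $q(t)=p(t+jh)-p(t+lh)$ has degree $d-1$. By induction,
\[
  \Av_I\langle g(t+jh),g(t+lh)\rangle=\langle\Av_IU_{q(t)}w,w\rangle=0 .
\]
Hence $\Av_I\|\frac1m\sum_{j=1}^mg(t+jh)\|^2=\|w\|^2/m$ for every $m\ge1$. Now~\eqref{eq:jensen} and~\eqref{eq:shift} give
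\[
  \|y\|\le\frac{\|w\|}{\sqrt m}+\frac{2mh}{|I|}\|w\| .
\]
Let $h\to0$ and then $m\to\infty$.
\end{proof}

We apply this to operators that shift the \emph{squared} distance. They exist because, by Pythagoras' theorem, the points $\sqrt a$ and $i\sqrt b$ are at squared distance $a+b$.

\begin{lemma}\label{lem:pyth}
Let $\phi$ be positive definite on the plane, let $\psi(x)=\phi(\sqrt x)$, and let $0<c<R$. There is a uniformly continuous function $\Psi:\R\to\R$ such that
\[
  \Av_I\psi(p(t))=\Av_I\Psi(p(t))
\]
for every $I$ and every nonconstant polynomial $p$ with $p(I)\subset[c,R]$.
\end{lemma}

\begin{proof}
Take vectors $e_z$ as in~\eqref{eq:gram}. Consider the bounded functions of bounded support from $\R$ to the space containing these vectors, with the positive semidefinite form
\[
  \langle X,Y\rangle=\Lambda\big(s\mapsto\langle X(s),Y(s)\rangle\big).
\]
Factor out the null vectors and complete to obtain a Hilbert space $\Hs$. Since $\Lambda$ is invariant, the shifts $(U_xX)(s)=X(s+x)$ induce orthogonal operators on $\Hs$ with $U_{x+y}=U_xU_y$. Define
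\[
  X(s)=e_{\sqrt s}\quad(0\le s\le R),\qquad Y(s)=c^{-1}e_{i\sqrt{-s}}\quad(-c\le s\le0),
\]
and let both functions vanish elsewhere. For $x\in[c,R]$ and $s\in[-c,0]$ we have $s+x\in[0,R]$ and $|\sqrt{s+x}-i\sqrt{-s}|^2=x$. Thus $\langle X(s+x),Y(s)\rangle=\psi(x)/c$ for these $s$, and so
\[
  \psi(x)=\langle U_xX,Y\rangle\qquad(c\le x\le R).
\]
Let $X'$ be the orthogonal projection of $X$ onto $\Hc$, and put $\Psi(x)=\langle U_xX',Y\rangle$. This function is uniformly continuous, since $|\Psi(x+h)-\Psi(x)|\le\|U_hX'-X'\|\,\|Y\|$. By Lemma~\ref{lem:vdc},
\[
  \Av_I\big(\psi(p(t))-\Psi(p(t))\big)=\big\langle\Av_IU_{p(t)}(X-X'),Y\big\rangle=0. \qedhere
\]
\end{proof}

\subsection{Points on two circles}\label{sec:circle}
It remains to pass from averages of $\phi$ to its individual values. The value $\phi(r)$ is the inner product of $e_0$ with any average of vectors $e_z$, $|z|=r$. We choose the points $z$ in geometric progression, which makes all their squared distances polynomials in one parameter.

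\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $\phi$, $\psi$ and $e_z$ be as in Lemma~\ref{lem:pyth} and its proof. Fix $r>0$ and an integer $N\ge2$, and let $I=[\cos\frac2N,\cos\frac1N]$. For $t\in I$ write $t=\cos\theta$ with $\frac1N\le\theta\le\frac2N$, and put $u=u(t)=e^{i\theta}$. Let $T_n$ be the Chebyshev polynomial of degree $n$, so that $T_n(t)=\cos n\theta$.

Take $a,b\in[r/2,2r]$ and distinct $j,l\in\{1,\dots,N\}$, and put $n=|j-l|$. Then
\[
  |au^j-bu^l|^2=a^2+b^2-2ab\,T_n(t)
\]
is a nonconstant polynomial in $t$. Since $\frac1N\le n\theta\le2$, its values on $I$ lie between $c=\frac12r^2(1-\cos\frac1N)>0$ and $R=16r^2$. Lemma~\ref{lem:pyth} provides a single uniformly continuous $\Psi$ such that, for all these $a,b,j,l$,
\[
  \Av_I\langle e_{au^j},e_{bu^l}\rangle=\Gamma_n(a,b),\qquad\text{where}\quad
  \Gamma_n(a,b)=\Av_I\Psi\big(a^2+b^2-2ab\,T_n(t)\big).
\]
Each $\Gamma_n$ is symmetric. It is also continuous, because $\Psi$ is uniformly continuous and $|\Av_Ig|\le\sup_I|g|$.

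For $s\in[r/2,2r]$ consider
\[
  v(t)=\frac1N\sum_{j=1}^N\big(e_{su^j}-e_{ru^j}\big).
\]
For every $t\in I$ we have $\langle v(t),e_0\rangle=\phi(s)-\phi(r)$. By Cauchy--Schwarz,
\[
  |\phi(s)-\phi(r)|^2\le\phi(0)\Av_I\|v(t)\|^2 .
\]
Expanding the square, and using $\|e_{su^j}-e_{ru^j}\|^2\le4\phi(0)$ for the diagonal terms, we get
\[
  \Av_I\|v(t)\|^2\le\frac{4\phi(0)}N+\frac1{N^2}\sum_{j\ne l}
  \big(\Gamma_{|j-l|}(s,s)-2\Gamma_{|j-l|}(r,s)+\Gamma_{|j-l|}(r,r)\big).
\]
The finite sum tends to $0$ as $s\to r$. Hence $\limsup_{s\to r}|\phi(s)-\phi(r)|^2\le4\phi(0)^2/N$. As $N$ is arbitrary, $\phi$ is continuous at $r$.
\end{proof}

\subsection{Grid samples and a weak limit}\label{sec:sample}
Fix an integer $L\ge1$ and let $Q=[0,L)^2$. Let $\sigma$ be the uniform probability measure on the unit circle. For a Borel function $g:\C\to[0,1]$ vanishing outside $Q$, put
\begin{equation}\label{eq:D}
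  D(g)=\iint g(x)g(x+u)\,dx\,d\sigma(u)=\int_{\R^2}|\hat g(\xi)|^2\,\hat\sigma(\xi)\,d\xi .
\end{equation}
The second equality is Plancherel's theorem, with Fourier kernel $e^{-2\pi ix\cdot\xi}$. We use the classical fact that the Bessel function $\hat\sigma(\xi)$ tends to $0$ as $|\xi|\to\infty$.

\begin{lemma}\label{lem:limit}
There is a Borel function $g:\C\to[0,1]$, vanishing outside $Q$, with $\int g\ge\alpha^*L^2$ and $D(g)=0$.
\end{lemma}

\begin{proof}
Take $\phi$ from Lemma~\ref{lem:inv}, and for $n\ge2$ let
\[
  \eps_n=\tfrac1n+\sup\{\phi(s):|s-1|\le\tfrac2n\}.
\]
Since $\phi(1)=0$, Theorem~\ref{thm:cont} gives $\eps_n\to0$.

Let $J$ be the random subset of the finite grid $Q\cap\frac1n\Z^2$ given by Lemma~\ref{lem:inv}, and let $G$ be the indicator function of $J+[0,\frac1n)^2$. Then $\E\,G(x)=\phi(0)\ge\alpha^*$ for $x\in Q$. If $x,y\in Q$ are at distance $1$, the distance between the lower left corners of their cells differs from $1$ by at most $\frac2n$, so $\E\,G(x)G(y)\le\eps_n$. Therefore $\E\int G\ge\alpha^*L^2$ and $\E\,D(G)\le\eps_nL^2$. Some outcome $g_n$ of $G$ must then satisfy
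\[
  \int g_n-\eps_n^{-1/2}D(g_n)\ge(\alpha^*-\eps_n^{1/2})L^2 .
\]
As $D(g_n)\ge0$ and $\int g_n\le L^2$, this implies $\liminf\int g_n\ge\alpha^*L^2$ and $D(g_n)\to0$.

Pass to a subsequence converging weakly in $L^2(Q)$. The limit has a Borel representative $g$ with $0\le g\le1$, which we extend by zero, and $\int g\ge\alpha^*L^2$. Weak convergence gives $\hat g_n\to\hat g$ pointwise, and $|\hat g_n|\le L^2$. So for each $\rho$, the part of the last integral in~\eqref{eq:D} over $|\xi|\le\rho$ converges by dominated convergence. The remaining part, for $g$ and for every $g_n$, has modulus at most $L^2\sup_{|\xi|>\rho}|\hat\sigma(\xi)|$ by Plancherel's theorem. This tends to $0$ as $\rho\to\infty$. Hence $D(g)=\lim D(g_n)=0$.
\end{proof}

\subsection{Density points}
With $g$ from Lemma~\ref{lem:limit}, put $A_0=\{g>0\}\subset Q$, and let $A$ consist of those points of $A_0$ at which $A_0$ has Lebesgue density $1$. By the Lebesgue density theorem, $A$ is measurable and $|A|=|A_0|\ge\int g\ge\alpha^*L^2$.

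\begin{lemma}\label{lem:dp}
The set $A$ is independent.
\end{lemma}

\begin{proof}
The function $u\mapsto\int g(x)g(x+u)\,dx$ is nonnegative, and it is continuous because translation is continuous in $L^2(\R^2)$. Its integral against $\sigma$ is $D(g)=0$, so it vanishes at every unit vector $u$. Thus $A_0\cap(A_0-u)$ is a null set whenever $|u|=1$. If $x$ and $x+u$ both belonged to $A$, then $A_0$ and $A_0-u$ would both have density $1$ at $x$, and their intersection would have positive measure.
\end{proof}

The periodic set $A+(L+2)\Z^2$ is also independent, since distinct copies of $Q$ are at distance at least $2$. By Remark~\ref{rem:conventions},
\[
  m_1\ge\frac{|A|}{(L+2)^2}\ge\alpha^*\frac{L^2}{(L+2)^2}.
\]
Letting $L\to\infty$ gives $m_1\ge\alpha^*$. Proposition~\ref{prop:LR} then gives $m_1=\alpha^*$, and Proposition~\ref{prop:conv} yields both assertions of Theorem~\ref{thm:main}.

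\section*{Acknowledgements}
Theorem~\ref{thm:main}, its division into three steps, and the order of averaging in Lemma~\ref{lem:inv} are due to Li and Su~\cite{LS}. The strategy of extracting regularity from an invariant random configuration by projecting onto continuous vectors comes from~\cite{OAI}; the description of that preprint given here relies on~\cite{LS,KKV,Xie}. Invariant integrals are used for this purpose in~\cite[\S5]{KKV}, following~\cite[\S2.2]{OAI}, and the linear case of Lemma~\ref{lem:vdc} is essentially contained there. Its inductive step is the Weyl--van der Corput method in the Hilbert space form of~\cite{Bergelson}. The construction of $U_x$ in Lemma~\ref{lem:pyth} is a local form of the standard argument that Herz--Schur multipliers of an amenable group are matrix coefficients (cf.~\cite{BF}). The weak continuity of $D$ goes back to Bourgain~\cite{Bourgain} and Bukh~\cite{Bukh}; see also~\cite[Lemma~5]{CS} and~\cite[\S2.3]{CM}. The use of density points for sets avoiding a distance goes back to Falconer~\cite{Falconer}.

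\end{document}
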